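\documentclass[11pt,a4paper]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amsthm,amssymb}
\usepackage[ruled]{algorithm2e}
\usepackage{enumitem}
\usepackage[authoryear,square]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\bisect}{\textsf{\textup{Bisect}}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{inftheorem}{Informal Theorem}

\title{A Simple Proof that Equilibria of Symmetric\\ First-Price Auctions Are Efficiently Computable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the computation of Bayes-Nash equilibria in first-price auctions with finitely many bids and i.i.d.\ continuous values. Filos-Ratsikas, Giannakopoulos, Hollender, and Kokkalis (2026) proved that an $\eps$-approximate equilibrium can be found in time polynomial in $\log(1/\eps)$ and the size of the instance. The hard part of their proof shows that a recursively defined strategy depends continuously on its initial parameter. We give a short proof that needs no such continuity, by repeating a binary search once for each bid. It covers both the white-box and the black-box model. For $n$ bidders, $m$ bids, and an $L$-Lipschitz cdf, the resulting algorithm makes $O(m^2\log^2(mnL/\eps))$ queries, however closely the bids are spaced.
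\end{abstract}

\section{Introduction}
\label{sec:intro}

In a first-price auction the winner pays what she bid, so every bidder has to weigh a lower price against a lower chance of winning. The resulting equilibria have been studied since the work of \citet{vickrey}. When the values are i.i.d.\ and any real bid is allowed, an equilibrium is given by a classical formula \citep{riley}. When the values are continuous but the bids come from a finite set, a model known as the \emph{Continuous First-Price Auction (CFPA)}, ties occur with positive probability and the formula no longer applies. Equilibria still exist \citep{athey}, but finding one becomes an algorithmic problem, whose complexity was first studied by \citet{fghlp}.

For symmetric bidders, this problem was recently solved by \citet{fghk}. Their algorithm guesses the utility $U$ of a bidder with the highest value, builds a strategy from this guess one bid at a time, and adjusts $U$ by binary search. The difficulty lies in the analysis, which has to show that nearby guesses produce nearby strategies. To this end, the authors perturb the distribution, bound the Lipschitz constant of an implicitly defined inverse function, and follow an exponentially growing error through the recursion. It is natural to ask: \emph{``Does the theorem really require this stability analysis?''}

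We show that it does not, by giving a new proof of their main theorem, in a slightly stronger form.

\begin{inftheorem}\label{inf:main}
In the symmetric CFPA, binary searches on a single grid, whose size is linear in $1/\eps$ and independent of the spacing of the bids, efficiently find an $\eps$-approximate equilibrium.
\end{inftheorem}

\subsection{Our Setting, Results, and Techniques}
\label{sec:results}

There are $n$ bidders and $m$ possible bids, and the values are drawn independently from an $L$-Lipschitz cdf $F$. The cdf is available through an oracle (the \emph{black-box} model) or as a circuit (the \emph{white-box} model). The main theorem of \citet[Theorem~3.1]{fghk} computes an $\eps$-approximate equilibrium with $\poly(n,m,\log L,\log(1/\eps),\log(1/\alpha))$ queries and operations in the former model, and in polynomial time in the latter. Here $\alpha$ is the smallest gap between two bids, or between the highest bid and $1$. Our Theorem~\ref{thm:main} gives the same guarantees without the dependence on $\alpha$. We do not revisit their separate results on continuous bidding spaces.

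\paragraph{Overview of our techniques.}
A monotone strategy is described by its \emph{jump points}, the values at which it moves from one bid to the next. We give each bid a \emph{score}, and observe that a strategy is an equilibrium if it only uses bids of maximum score. As in \citet{fghk}, we guess this maximum $U$ and place the jump points greedily from the top. The score of the lowest bid then ends up either above or below $U$, and binary search finds two adjacent guesses with opposite outcomes.

The two greedy runs may place their very first jump point far apart, and we do not try to prevent this. Since a bid's score is monotone in its lower jump point, \emph{every position between the two choices is acceptable too}. So we search again among these positions, and find two adjacent ones with opposite outcomes. We then do the same for the next jump point, and so on. At the end we hold two strategies with opposite outcomes that are one grid step apart, and either of them is an approximate equilibrium.

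This observation (Lemma~\ref{lem:path}) replaces the perturbation of $F$, the bounds on inverse functions, and the error propagation in \citep[Lemmas~3.3, B.4, B.5, and~3.5]{fghk}. The only continuity estimate left concerns an explicit sum of products. Accordingly, we work at precision $\Theta(\eps/(mnL))$, where their algorithm uses $(\eps^{5n}\alpha^{3n}/(100n^3L^4))^m$. Scores also shorten the rest of the argument. They compare any two bids directly, without a chain of comparisons through the bids in between (their Proposition~3.6), and they settle the two extreme guesses without induction (their Lemma~3.4).

\subsection{Related Work and Discussion}
\label{sec:related}

The closest work is that of \citet{fghk}, which contains the only earlier proof of the theorem that we know of. We keep their idea of searching over the top utility, and our greedy step is a grid version of one step of their \textsf{ComputeStrategy} subroutine. For continuous bids, such backward shooting goes back to \citet{marshall}, and \citet{fibich} showed that it is unstable in asymmetric auctions. Symmetric equilibria with discrete bids were studied by \citet{chwe} and by \citet{cai}. Our lemma on scores is an instance of the envelope argument familiar from \citet{myerson}.

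The idea of searching again also has precedents. \citet{hls} find an approximate root of a two-dimensional function, one component of which is monotone in its own variable, by bisecting one coordinate and then bisecting along a path that joins the two resulting points. We iterate their step over the $m$ bids. The scores form a triangular system, and this is why the costs of the successive searches add up instead of multiplying. Repeated bisection between two trajectories with different fates is also used in numerical dynamics, under the names \emph{straddle orbit} and \emph{edge tracking} \citep{battelino,skufca}. Our proof does not rely on any result from the works in this subsection.

\section{Preliminaries}
\label{sec:prelims}

\subsection{Symmetric Auctions}

One item is offered to $n$ bidders, whose private values are drawn independently from a distribution on $[0,1]$ with cdf $F$. We have $F(0)=0$, $F(1)=1$, and $|F(s)-F(t)|\le L|s-t|$ for all $s,t\in[0,1]$; in particular, $L\ge1$. Each bidder chooses a bid from a set $B$. A uniformly random highest bidder wins, and her utility is her value minus her bid. All other bidders have utility zero.

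A \emph{strategy} is a function $\beta:[0,1]\to B$. It is \emph{monotone} if it is nondecreasing, and \emph{non-overbidding} if $\beta(v)\le v$ for all $v$. For a given $\beta$, we write $u(b;v)$ for the expected utility of a bidder with value $v$ who bids $b$ while all her opponents follow $\beta$.

\begin{definition}[$\eps$-BNE]\label{def:bne}
A strategy $\beta$ is a \emph{symmetric $\eps$-approximate Bayes-Nash equilibrium ($\eps$-BNE)} if $u(b;v)-u(\beta(v);v)\le\eps$ for all $b\in B$ and all $v\in[0,1]$.
\end{definition}

The usual definition asks for this only when $v$ is in the support of $F$, and so follows from ours.

\subsection{Distribution Representation}
\label{sec:represent}

The algorithm receives $n$, $B$, $L$, and $\eps$. As in \citet{fghk}, the size of an instance is at least $n$. Access to $F$ takes one of two forms.

\medskip
\noindent\textbf{Black-box Model:} An oracle returns $F(t)$ for any $t\in[0,1]$. We count the queries, as well as the arithmetic operations and comparisons.

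\medskip
\noindent\textbf{White-box Model:} The input contains a \emph{well-behaved arithmetic circuit} for $F$. This is a circuit over $\{+,-,\times,\max,\min,>\}$ and rational constants, with at most logarithmically many multiplications on any path to the output. We only use the fact that such a circuit can be evaluated exactly at a rational point, in time polynomial in the sizes of the circuit and the point \citep[Section~3.1.3]{fearnley}. The same is true of an explicitly given piecewise polynomial cdf, whose coefficients also yield a Lipschitz constant of polynomial bit length, so that representation is covered as well.

\subsection{Bidding Space}

The set $B$ consists of $m$ bids $0=b_1<b_2<\dots<b_m<1$, and we write $[m]=\{1,\dots,m\}$. We specify a monotone strategy by \emph{jump points} $0=s_0\le s_1\le\dots\le s_m=1$. It bids $b_i$ on $(s_{i-1},s_i]$, and bids $b_1$ at value $0$. Some of these intervals may be empty. If $s_{i-1}\ge b_i$ for all $i\in[m]$, then the strategy is non-overbidding.

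\section{Continuous First-Price Auction (CFPA)}
\label{sec:cfpa}

This section proves the following formal version of Informal Theorem~\ref{inf:main}.

\begin{theorem}\label{thm:main}
Let $\eps\in(0,1]$, consider a symmetric CFPA with $n$ bidders, $m$ bids, and an $L$-Lipschitz cdf $F$, and let $\ell\coloneqq\lceil\log_2(9mnL/\eps)\rceil$. Algorithm~\ref{alg:main} computes a symmetric, monotone, non-overbidding $\eps$-BNE
\begin{itemize}
\item with $O(m^2\ell^2)$ queries to $F$ and $\poly(n,m,\ell)$ operations, in the black-box model;
\item in time polynomial in the input size and $\log(1/\eps)$, in the white-box model.
\end{itemize}
\end{theorem}

\paragraph{High-level Overview.}
Section~\ref{sec:scores} reduces the equilibrium condition to a comparison of $m$ scores. Section~\ref{sec:algorithm} describes the algorithm, which extends a pair of adjacent partial strategies by one jump point at a time. Section~\ref{sec:correctness} shows that each extension takes care of one of the bids $b_m,\dots,b_2$, and that the final pair takes care of $b_1$.

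\subsection{Useful Notation and Scores}
\label{sec:scores}

Fix a strategy with jump points $s_0,\dots,s_m$. With the convention $0^0=1$, define
\[
\Delta(s,t)\coloneqq\frac1n\sum_{k=0}^{n-1}F(s)^kF(t)^{n-1-k}
\qquad\text{and}\qquad
p_i\coloneqq\Delta(s_{i-1},s_i).
\]
Since $\Delta$ is nondecreasing in both arguments, we have $0\le p_1\le\dots\le p_m\le1$. The next formula is known \citep{chwe,fghk}, and we include a short derivation.

\begin{lemma}\label{lem:utility}
For all $i\in[m]$ and $v\in[0,1]$, we have $u(b_i;v)=(v-b_i)p_i$.
\end{lemma}

\begin{proof}
Break ties by giving the bidders independent uniform priorities in $[0,1]$. Let $y=F(s_{i-1})$ and $z=F(s_i)$. A bidder with bid $b_i$ and priority $r$ beats her opponents independently, each with probability $y+r(z-y)$. So she wins with probability $\int_0^1(y+r(z-y))^{n-1}\,\mathrm{d}r$. This is $\frac{z^n-y^n}{n(z-y)}$ if $y<z$ and $y^{n-1}$ if $y=z$, and in both cases it equals $p_i$.
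\end{proof}

We define the \emph{score} of bid $b_i$ by
\begin{equation}\label{eq:score}
c_i\coloneqq(s_i-b_i)p_i+\sum_{k=i+1}^m(s_k-s_{k-1})p_k .
\end{equation}
It depends only on $s_{i-1},\dots,s_m$. Moreover, $s_{i-1}$ enters only through $p_i$, so $c_i$ is nondecreasing in $s_{i-1}$ whenever $s_i\ge b_i$. The gain from a deviation is at most the difference of the scores:

\begin{lemma}\label{lem:scores}
For all $i,j\in[m]$ and $v\in[s_{i-1},s_i]$, we have $u(b_j;v)-u(b_i;v)\le c_j-c_i$.
\end{lemma}

\begin{proof}
Let $R$ be the continuous function on $[0,1]$ with $R(1)=0$ and slope $-p_k$ on each interval $(s_{k-1},s_k)$. For each $j$, the function $h_j(v)\coloneqq u(b_j;v)+R(v)$ satisfies $h_j(s_j)=c_j$ and has slope $p_j-p_k$ on $(s_{k-1},s_k)$. This slope is nonnegative for $k<j$, zero for $k=j$, and nonpositive for $k>j$. Hence $h_j\le c_j$ everywhere, with equality on $[s_{j-1},s_j]$, even if this interval is a single point. For $v\in[s_{i-1},s_i]$ we get $u(b_j;v)-u(b_i;v)=h_j(v)-h_i(v)\le c_j-c_i$.
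\end{proof}

\subsection{Description and Running Time of the Algorithm}
\label{sec:algorithm}

Let $\gamma\coloneqq\eps/3$ and $\delta\coloneqq2^{-\ell}$, so that $3mnL\delta\le\gamma$. A \emph{grid point} is an integer multiple of $\delta$.

\paragraph{Partial strategies.}
A \emph{partial strategy of level $i\in[m]$} is a tuple of grid points $x=(U;s_m,\dots,s_i)$ with
\[
0\le U\le2,\qquad s_m=1,\qquad\text{and}\qquad b_j\le s_{j-1}\le s_j\quad\text{for all } i<j\le m.
\]
Note that $s_j\ge b_j$ for all $j\ge i$. For each $j>i$, the tuple determines the score $c_j$, and hence the \emph{excess}
\[
e_j(x)\coloneqq c_j-U.
\]
At level $1$ we set $s_0=0$. Then $x$ describes a monotone, non-overbidding strategy, and $e_1(x)$ is defined too.

\paragraph{Greedy steps and colors.}
Let $x$ have level $i\ge2$. For a grid point $t\in[b_i,s_i]$, let $(x,t)$ be the partial strategy of level $i-1$ obtained by appending $s_{i-1}=t$. The \emph{greedy choice} for $x$ is
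\[
g(x)\coloneqq\text{the least grid point } t\in[b_i,s_i]\text{ such that } e_i(x,t)\ge0\text{ or }t=s_i.
\]
Since $e_i(x,t)$ is nondecreasing in $t$, binary search finds $g(x)$ exactly.

A partial strategy $x$ of level $1$ is \emph{red} if $e_1(x)\ge0$, and \emph{blue} otherwise. At any higher level, $x$ gets the color of $(x,g(x))$. In other words, we complete $x$ greedily and look at the sign of $e_1$. Since $b_1=s_0=0$, every strategy has $c_1=\sum_{k=1}^m(s_k-s_{k-1})p_k\in[0,1]$. Therefore, at level $m$, the partial strategy $(0;1)$ is red and $(2;1)$ is blue.

\paragraph{The search.}
Two partial strategies of the same level are \emph{adjacent} if they differ by at most $\delta$ in every entry. A \emph{path} is a sequence in which consecutive terms are adjacent. Given a path $P$ whose ends have different colors, $\bisect(P)$ repeatedly computes the color of a middle term and keeps a half whose ends have different colors. It returns two consecutive terms of different colors. This does not require the colors along $P$ to be ordered in any way.

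\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{An $\eps$-BNE by repeated bisection}\label{alg:main}
\KwIn{$\eps$, $n$, bids $b_1,\dots,b_m$, and an $L$-Lipschitz cdf $F$}
\KwOut{The jump points of a symmetric $\eps$-BNE}
$P\gets$ the path $(0;1),(\delta;1),(2\delta;1),\dots,(2;1)$\;
$x,x'\gets\bisect(P)$\;
\For{$i=m,m-1,\dots,2$}{
  swap $x$ and $x'$ if $g(x')>g(x)$\;
  $a\gets g(x)$, \ $a'\gets g(x')$\;
  $P\gets$ the path that starts at $(x',a')$, visits $(x,t)$ for all grid points $a'<t<a$ in increasing order, and ends at $(x,a)$\;
  $x,x'\gets\bisect(P)$\;
}
\Return{the jump points $(0,s_1,\dots,s_m)$ of $x$}\;
\end{algorithm}

At the start of iteration $i$ of Algorithm~\ref{alg:main}, $x$ and $x'$ are adjacent, have level $i$, and have different colors. Indeed, this holds for $i=m$ by the first call to $\bisect$. If it holds for $i$, then the new sequence $P$ is a path of level $i-1$ whose ends have the colors of $x'$ and $x$, so $\bisect$ applies and restores the property. In particular, the algorithm ends with two adjacent partial strategies of level $1$ that have different colors.

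\paragraph{Running time.}
Each path has at most $2^{\ell+1}+1$ terms, and we only construct those that $\bisect$ inspects. There are $m$ calls to $\bisect$, each computing $O(\ell)$ colors. A color takes fewer than $m$ greedy choices and one evaluation of $e_1$, and a greedy choice takes $O(\ell)$ evaluations of an excess. This makes $O(m^2\ell^2)$ evaluations in total, each with $O(mn)$ arithmetic operations. We query $F(t)$ only when appending a jump point $t$, and store the answer with it, so there are $O(m^2\ell^2)$ queries.

In the white-box model, every query is at a grid point of $O(\ell)$ bits, so it is answered exactly in polynomial time. An excess is then a sum of $O(mn)$ products of $O(n)$ rationals of polynomial bit length, and only its sign is used later. Hence the algorithm runs in polynomial time.

\subsection{Correctness of the Algorithm}
\label{sec:correctness}

We start with the one estimate that the proof needs.

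\begin{lemma}\label{lem:adjacent}
If $x$ and $x'$ are adjacent, then $|e_j(x)-e_j(x')|\le\gamma$ whenever these excesses are defined.
\end{lemma}

\begin{proof}
A product of numbers in $[0,1]$ changes by at most the sum of the changes of its factors. So each $p_k$ changes by at most $(n-1)L\delta$, and each of the at most $m$ terms in~\eqref{eq:score} changes by at most $(n-1)L\delta+2\delta$. Including the change in $U$, the total is at most $m((n-1)L+2)\delta+\delta\le3mnL\delta\le\gamma$.
\end{proof}

The invariant of the algorithm is that each new score is close to $U$, except that it may be lower if the new jump point cannot be raised, and higher if it cannot be lowered.

\begin{definition}\label{def:valid}
A partial strategy $x$ of level $i$ is \emph{valid} if, for all $i<j\le m$:
\begin{enumerate}[label=(\arabic*)]
\item if $s_{j-1}<s_j$, then $e_j(x)\ge-\gamma$;\label{cond:lower}
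\item if $s_{j-1}\ge b_j+\delta$, then $e_j(x)\le\gamma$.\label{cond:upper}
\end{enumerate}
\end{definition}

The next lemma is the key step. It holds no matter how far apart the two greedy choices are.

\begin{lemma}\label{lem:path}
If $x$ and $x'$ are valid at the start of iteration $i$, then every term of the path $P$ built in that iteration is valid.
\end{lemma}

\begin{proof}
Appending a jump point does not change $e_j$ for $j>i$, so we only need to check $j=i$.

The end $(x,a)$ satisfies Condition~\ref{cond:lower} by the definition of $a=g(x)$. If $a\ge b_i+\delta$, then $e_i(x,a-\delta)<0$ by the minimality of $a$, and Lemma~\ref{lem:adjacent} gives $e_i(x,a)\le\gamma$. This is Condition~\ref{cond:upper}. The same argument applies to the other end $(x',a')$.

Now let $t$ be a grid point with $a'<t<a$. By the minimality of $a$ we have $e_i(x,t)<0$, which gives Condition~\ref{cond:upper}. Let $s_i$ and $s_i'$ be the last entries of $x$ and $x'$. Then $a'<t\le s_i-\delta\le s_i'$. So $(x',t)$ is a partial strategy adjacent to $(x,t)$. Also $a'\ne s_i'$, which forces $e_i(x',a')\ge0$. By Lemma~\ref{lem:adjacent} and monotonicity,
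\[
e_i(x,t)\ \ge\ e_i(x',t)-\gamma\ \ge\ e_i(x',a')-\gamma\ \ge\ -\gamma,
\]
which gives Condition~\ref{cond:lower}.
\end{proof}

Together with the running time bounds above, the following completes the proof of Theorem~\ref{thm:main}.

\begin{theorem}
The strategy $\beta$ returned by Algorithm~\ref{alg:main} is a monotone, non-overbidding $\eps$-BNE.
\end{theorem}

\begin{proof}
Let $x,x'$ be the final pair, and write $e_j=e_j(x)$. Since $x$ has level $1$, the strategy $\beta$ is monotone and non-overbidding. Partial strategies of level $m$ are vacuously valid, so $x$ is valid by Lemma~\ref{lem:path}. Since $x$ and $x'$ are adjacent and have different colors, Lemma~\ref{lem:adjacent} gives $|e_1|\le\gamma$.

We claim that $e_j\le2\gamma$ for all $j\in[m]$. By Condition~\ref{cond:upper}, it suffices to consider $j\ge2$ with $b_j\le s_{j-1}<b_j+\delta$. Apply Lemma~\ref{lem:scores} to a deviation from $b_j$ to $b_1=0$ at the value $s_{j-1}$. As bidding $0$ has nonnegative utility, we get
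\[
e_j-e_1=c_j-c_1\le u(b_j;s_{j-1})-u(b_1;s_{j-1})\le s_{j-1}-b_j<\delta\le\gamma,
\]
and the claim follows.

Finally, take any $v\in[0,1]$ and let $b_i=\beta(v)$. Then $v\in[s_{i-1},s_i]$, and either $i=1$ or $s_{i-1}<s_i$. In both cases $e_i\ge-\gamma$, by the bound on $e_1$ or by Condition~\ref{cond:lower}. For every $j\in[m]$, Lemma~\ref{lem:scores} now yields
\[
u(b_j;v)-u(\beta(v);v)\le c_j-c_i=e_j-e_i\le3\gamma=\eps.\qedhere
\]
\end{proof}

\section{Conclusion and Future Work}

Efficient equilibrium computation in the symmetric CFPA does not depend on the stability of the top-down construction. It is enough that the scores can be fixed one at a time, each by a jump point in which it is monotone, and that a single condition is left over at the end. Searching again after each jump point then keeps the error at the level of one grid step.

Two questions remain. The first is whether $O(m^2\ell^2)$ queries are needed, or whether work can be shared between the $m$ searches. The second concerns bidders with different distributions. There, one utility has to be guessed for each distribution, so several conditions are left over, and bisection along a path no longer applies directly.

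\end{document}
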